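\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\quot{/\!\!/}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\M{\mathcal{M}}
\def\Rep{\mathcal{R}}
\def\hom{\mathsf{Hom}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\Br{\mathrm{Br}_{\mathrm{nr}}}

\title[Irrational components of character varieties]{Irrational components of character varieties of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

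\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated nilpotent group and $G$ a connected complex reductive group. We show that $\hom(\Gamma,G)$ and $\hom(\Gamma,G)\quot G$ can have connected components that are unirational and of Hodge-Tate type, but are not stably rational, and whose Grothendieck classes are not polynomials in the class of the affine line. For character varieties this happens with $\Gamma$ free nilpotent and $G$ simple. For representation varieties it happens for every non-cyclic $\Gamma$, and so for varieties of commuting pairs. In contrast, the identity component of the character variety of $\Z^2$ is rational for every $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finitely generated nilpotent group whose abelianization $\Gamma_{Ab}$ has rank $r$. Let $G$ be a connected complex reductive group, with maximal torus $T$ and Weyl group $W$. Consider the representation variety $\Rep_\Gamma G:=\hom(\Gamma,G)$ and the character variety $\M_\Gamma G:=\Rep_\Gamma G\quot G$. Building on \cite{Ba,BS,RS,FS}, Florentino, Lawton and Silva \cite{FLS} proved that their identity components $\Rep^0_\Gamma G$ and $\M^0_\Gamma G$ are of Hodge-Tate type. They also showed that $\M^0_{\Z^r}G$ is polynomial count and has the same Grothendieck class as its normalization $T^r/W$, and that the exotic components described in \cite{ACG} are of Hodge-Tate type too. Stringy versions of these invariants were computed in \cite{FGZ}.

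The usual geometric reason for such results is a decomposition into simple rational pieces, which makes the class of the variety a polynomial in $\LL:=[\C]$. It is natural to ask whether this is what happens here: are the components rational, and do their classes lie in $\Z[\LL]$? For $G=\GL(n,\C)$, the description of the irreducible representations of $\Gamma$ by Lubotzky and Magid \cite{LM} shows that the components of $\M_\Gamma G$ are birational to products of symmetric powers of tori, so they are rational.

In this article we show that, in general, both answers are negative. Call a variety \emph{obstructed} if it is irreducible and unirational and its unramified Brauer group $\Br$ is non-zero. An obstructed variety is not stably rational, nor even retract rational, and its class is not in $\Z[\LL]$ (see Section \ref{sec:prelim}).

\begin{thm}\label{thm:free}
Let $\Gamma$ be a free nilpotent group of rank $r\geq3$ and class at least $4$, and let $G$ be the half-spin group of type $D_{28}$. Then $\M_\Gamma G$ has an obstructed connected component of dimension $7r$. This component is of Hodge-Tate type and polynomial count.
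\end{thm}

If $G$ is not required to be simple, the same phenomenon occurs for much smaller groups $\Gamma$, and at every prime.

\begin{thm}\label{thm:general}
For every prime $p$ there is a central quotient $G_p$ of a power of $\SL(p,\C)$ such that the following hold for every finitely generated nilpotent group $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ surjects onto $(\Z/p)^2$, then $\Rep_\Gamma G_p$ has a smooth obstructed connected component of Hodge-Tate type.
\item If $r\geq1$ and $\Gamma_{Ab}$ has an element of order $p$, then $\M_\Gamma G_p$ has an obstructed connected component of Hodge-Tate type. Moreover, the class of the whole variety $\M_\Gamma G_p$ is not in $\Z[\LL]$.
\end{enumerate}
\end{thm}

Part (1) applies to the variety of commuting pairs $\hom(\Z^2,G_p)$. Part (2) applies to $\Z\times\Z/p$, and to the fundamental group of an oriented circle bundle over the $2$-torus whose Euler number is a non-zero multiple of $p$. A nilpotent group with cyclic abelianization is cyclic, and $\Rep_\Z G=G$ is rational. So part (1) gives a complete answer for torsion-free groups.

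\begin{cor}
Let $\Gamma$ be a finitely generated torsion-free nilpotent group. The irreducible components of $\Rep_\Gamma G$ are stably rational for all connected reductive $G$ if and only if $\Gamma$ is cyclic.
\end{cor}

For representation varieties, special linear groups already suffice.

\begin{thm}\label{thm:SL}
Let $\Gamma$ be a free nilpotent group of rank at least $6$ and class at least $2$. Then $\Rep_\Gamma\SL(10,\C)$ has a smooth obstructed connected component.
\end{thm}

The identity component behaves differently.

\begin{thm}\label{thm:identity}
For every connected reductive $G$, the variety $\M^0_{\Z^r}G$ is rational if $r\leq2$, and $\Br(\M^0_{\Z^r}G)=0$ for all $r$.
\end{thm}

\begin{rem}
The case $r=1$ of Theorem \ref{thm:identity} is known \cite{St,Fa}. The case $r=2$ cannot be obtained from it fiber by fiber: the generic fiber of $T^2/W\to T/W$ is the generic torus of $G$, which is usually not stably rational \cite{CK}. We do not decide whether $\M^0_{\Z^r}G$ is always stably rational when $r\geq3$.
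\end{rem}

Here is the idea of the proofs. The Brauer classes we use are those found by Saltman \cite{Sa1} and Bogomolov \cite{Bo} in their counterexamples to Noether's problem, and the passage to Grothendieck classes is due to Ekedahl \cite{Ek}. Our task is to realize suitable finite quotients as \emph{whole components}. We deform a representation with finite image by characters with values in its centralizer, and arrange that the dimension of the centralizer never jumps. The resulting component of $\M_\Gamma G$ is a torus divided by a finite group. Unlike $W$, this group does not come from root reflections, and its structure can be prescribed by a linear code. Theorem \ref{thm:free} uses the Hamming code of length $7$.

Section \ref{sec:prelim} collects the birational invariants, and Section \ref{sec:comp} gives a criterion for a family of representations to fill a component. Representation varieties are treated in Section \ref{sec:rep} and character varieties in Section \ref{sec:char}. Section \ref{sec:identity} proves Theorem \ref{thm:identity}.

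\section{Birational Invariants and Finite Quotients}\label{sec:prelim}

All varieties are complex and reduced.

\subsection{The Unramified Brauer Group}

We refer to \cite{CS} for the following facts. For an irreducible variety $Z$ with a smooth projective model $\overline Z$, one puts $\Br(Z):=\mathrm{Br}(\overline Z)$. This group is a stable birational invariant, and it vanishes if $Z$ is retract rational. If $Z$ is unirational, it is the torsion subgroup of $H^3(\overline Z,\Z)$.

The \emph{no-name lemma} says that if a linear algebraic group $P$ acts generically freely on $Z$, and $\mathcal V\to Z$ is an equivariant vector bundle, then $\mathcal V/P$ is birational to the product of $Z/P$ with an affine space. \emph{Bogomolov's formula} \cite{Bo} says that, for a faithful representation $V$ of a finite group $P$,
\begin{equation}\label{eq:bog}
\Br(V/P)=\ker\Big(H^2(P,\C^*)\to\prod_{B\subset P\text{ abelian}}H^2(B,\C^*)\Big).
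\end{equation}

The next lemma is an argument of Ekedahl \cite{Ek}.

\begin{lem}\label{lem:class}
Let $Z$ be a variety of dimension $d$ with an obstructed irreducible component of dimension $d$. Then $[Z]\notin\Z[\LL]$ in the Grothendieck ring of varieties.
\end{lem}

\begin{proof}
By \cite{Bi}, the additive group of this ring is generated by smooth projective varieties, subject to the blow-up relations. The blow-up formula for integral cohomology then shows that
\[
e(Y):=\log|H^{2d-2}(Y,\Z)_{\mathrm{tors}}|,\qquad Y\text{ smooth and projective},
\]
extends to an additive function. It vanishes on projective spaces, hence on $\Z[\LL]$. It vanishes on smooth projective varieties of dimension less than $d$, hence on all varieties of dimension less than $d$. So $e(Z)=\sum_i e(\overline Z_i)$, where the $Z_i$ are the components of dimension $d$. Each term is non-negative and, by Poincar\'e duality, equals $\log|H^3(\overline Z_i,\Z)_{\mathrm{tors}}|$. One of them is positive.
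\end{proof}

\subsection{Quotients of Products of Projective Spaces}

Fix a prime $p$ and a primitive $p$-th root of unity $\zeta$, and use it to identify $\mu_p$ with $\F_p$. Let $\sigma,\tau\in\SL(p,\C)$ be scalar multiples of $\mathrm{diag}(1,\zeta,\ldots,\zeta^{p-1})$ and of the cyclic shift of coordinates. They generate a group $\mathcal H_p$, which is a central extension of $\F_p^2$ by $\mu_p$ with non-degenerate commutator pairing.

A \emph{system} is a finite $\F_p$-vector space $A$ together with linear forms $\alpha_j,\beta_j$, $1\leq j\leq m$, that span $A^*$. We regard $A$ as a subgroup of $(\F_p^2)^m\subset\PGL(p,\C)^m$ through $a\mapsto(\sigma^{\alpha_j(a)}\tau^{\beta_j(a)})_j$. Let $P_A\subset\mathcal H_p^m$ be its preimage, and put
\[
Y_A:=(\PP^{p-1})^m/A,\qquad N_A:=(\C^*)^m\cdot P_A\subset\GL(p,\C)^m\subset\GL(pm,\C).
\]

\begin{lem}\label{lem:models}
The varieties $Y_A$, $\SL(p,\C)^m/P_A$ and $\GL(pm,\C)/N_A$ are stably birational to $V/P_A$, where $V=(\C^p)^m$.
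\end{lem}

\begin{proof}
The quotient $V/\mu_p^m$ is equivariantly birational to the $A$-equivariant vector bundle $\bigoplus_j\mathrm{pr}_j^*\mathcal O(-p)$ on $(\PP^{p-1})^m$, so the no-name lemma handles $Y_A$. Let $L$ be $\SL(p,\C)^m$ or $\GL(pm,\C)$. Then $(L\times V)/P_A$ is a vector bundle over $L/P_A$, and is generically an $L$-torsor over $V/P_A$. Such torsors are generically trivial and $L$ is rational, so $L/P_A$ is stably birational to $V/P_A$. Finally, $\GL(pm,\C)/P_A\to\GL(pm,\C)/N_A$ is a torsor under the torus $N_A/P_A$.
\end{proof}

Let $\Omega\subset\wedge^2A^*$ be the span of the forms $\alpha_j\wedge\beta_j$. A pair $a,a'\in A$ is \emph{isotropic} if all forms in $\Omega$ vanish on it. The following is the criterion of \cite{Bo} in our notation.

\begin{prop}\label{prop:criterion}
If some $\omega\in\wedge^2A^*\setminus\Omega$ vanishes on all isotropic pairs, then $Y_A$ is obstructed.
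\end{prop}

\begin{proof}
For a finite abelian group, the commutator identifies $H^2(-,\C^*)$ with the group of alternating pairings. So $\omega$ is a class in $H^2(A,\C^*)$. The kernel of inflation to $P_A$ is the image of the transgression from $\hom(\mu_p^m,\C^*)$, and this image is $\Omega$. Hence the inflation of $\omega$ is non-zero. Commuting elements of $P_A$ map to isotropic pairs, so the inflation restricts to zero on every abelian subgroup. Apply \eqref{eq:bog} and Lemma \ref{lem:models}.
\end{proof}

\begin{example}\label{ex:five}
This example is essentially Bogomolov's. Take $p=2$, $A=\F_2^4$ with coordinates $x_i$, and the five pairs
\[
(x_1,x_3),\quad(x_1,x_4),\quad(x_2,x_3),\quad(x_2,x_4),\quad(x_1+x_3,x_2+x_4).
\]
The annihilator of $\Omega$ in $\wedge^2A$ is spanned by the indecomposable bivector $e_1\wedge e_2+e_3\wedge e_4$. So isotropic pairs are linearly dependent, and $\omega=x_1\wedge x_2$ shows that $Y_A$ is obstructed.
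\end{example}

\section{Connected Components}\label{sec:comp}

Let $\Lambda\cong\Z^r$ be the quotient of $\Gamma_{Ab}$ by its torsion subgroup, and let $\pi:\Rep_\Gamma G\to\M_\Gamma G$ be the quotient map. Recall that a representation has a closed orbit if and only if the Zariski closure of its image is reductive \cite{Ri}.

Suppose that $\rho:\Gamma\to G$ has finite image and that $S\subset G$ is a torus centralizing $\rho$. Every element $\chi$ of the torus
\[
X:=\hom(\Lambda,S)\cong S^r
\]
gives a representation $\rho\chi:\gamma\mapsto\rho(\gamma)\chi(\gamma)$, and the orbit of $\rho\chi$ is closed.

\begin{lem}\label{lem:finite}
The morphism $X\to\M_\Gamma G$, $\chi\mapsto\pi(\rho\chi)$, is finite. Every irreducible component of $\M_\Gamma G$ is the image of such a morphism. In particular, $\dim\M_\Gamma G\leq r\dim T$.
\end{lem}

\begin{proof}
Embed $G$ in some $\GL(n,\C)$. For $\gamma\in\ker\rho$ and a weight $\nu$ of $S$ on $\C^n$, the function $\chi\mapsto\nu(\chi(\gamma))$ is an eigenvalue of $\rho\chi(\gamma)$, so it is integral over $\C[\M_\Gamma G]$. These functions are closed under inversion and generate a subgroup of finite index in the character group of $X$. This proves finiteness.

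Now let $\rho'$ have a closed orbit, and let $K$ be the Zariski closure of its image. As $K$ is reductive and nilpotent, $K^0$ is a torus. The finite group $K/K^0$ acts unipotently, hence trivially, on its Lie algebra. So $K^0$ is central, and $[K,K]$ is finite by Schur's theorem. The group $K/[K,K]$ is the product of a finite group and the image of $K^0$. After splitting $\Gamma_{Ab}\to\Lambda$, we can therefore choose $\chi:\Lambda\to K^0$ such that $\rho:=\rho'\chi^{-1}$ has finite image. The torus $K^0$ lies in a maximal torus $S$ of the centralizer of $\rho$.

There are only countably many conjugacy classes of such pairs $(\rho,S)$. Thus $\M_\Gamma G$ is a countable union of closed irreducible images as above, and each irreducible component is one of them.
\end{proof}

Let $\mathfrak g$ and $\mathfrak s$ be the Lie algebras of $G$ and $S$. We call $(\rho,S)$ \emph{regular} if the space of invariants $\mathfrak g^{\rho\chi}$ equals $\mathfrak s$ for every $\chi\in X$.

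\begin{prop}\label{prop:component}
Let $(\rho,S)$ be regular. Then the set $\mathcal U$ of all conjugates of the representations $\rho\chi$ is a smooth connected component of $\Rep_\Gamma G$, and $\mathcal C:=\pi(\mathcal U)$ is a normal connected component of $\M_\Gamma G$. Both are unirational. If the general fibers of $X\to\mathcal C$ are the orbits of a finite group $F$ of automorphisms of the variety $X$, then $\mathcal C\cong X/F$.
\end{prop}

\begin{proof}
We first recall why $H^1(\Gamma,V)=0$ for a non-trivial irreducible finite-dimensional module $V$. If an element of the center $Z$ of $\Gamma$ acts on $V$ by a scalar other than $1$, it acts on $H^1$ both by that scalar and trivially, so $H^1=0$. Otherwise we have the exact sequence
\[
0\to H^1(\Gamma/Z,V)\to H^1(\Gamma,V)\to\hom(Z,V^\Gamma)=0,
\]
and we conclude by induction on the nilpotency class.

The module $\mathfrak g$ is semisimple under $\rho\chi$. Regularity therefore gives
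\[
Z^1(\Gamma,\mathfrak g)=B^1(\Gamma,\mathfrak g)\oplus\hom(\Lambda,\mathfrak s).
\]
This is the tangent space of the representation scheme at $\rho\chi$, and its dimension does not depend on $\chi$. The map $G\times X\to\Rep_\Gamma G$, $(g,\chi)\mapsto g\rho\chi g^{-1}$, thus has constant rank and is surjective on tangent spaces. It follows that $\Rep_\Gamma G$ is smooth along $\mathcal U$ and that $\mathcal U$ is open.

If $\pi(\rho')\in\mathcal C$, the orbit closure of $\rho'$ contains some $\rho\chi$. Since $\mathcal U$ is open and invariant, $\rho'\in\mathcal U$. So $\mathcal U=\pi^{-1}(\mathcal C)$, which is closed by Lemma \ref{lem:finite}. Being the image of $G\times X$, it is irreducible and unirational. Hence $\mathcal U$ is a connected component, and so is its normal quotient $\mathcal C$. Finally, $X/F\to\mathcal C$ is finite and birational, hence an isomorphism.
\end{proof}

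In our examples $F$ acts by group automorphisms composed with translations. Translations act trivially on cohomology, and $H^*(X)=\wedge^\bullet H^1(X)$ with $H^1(X)$ of type $(1,1)$. Taking invariants, as in \cite{FS,FLS}, shows that $X/F$ is of Hodge-Tate type, with mixed Hodge polynomial
\begin{equation}\label{eq:mu}
\mu_{X/F}(t,u,v)=\frac1{|F|}\sum_{g\in F}\det\big(I+tuv\,g^*|_{H^1(X)}\big).
\end{equation}

From now on we write $D:=\hom(\Lambda,\C^*)$, and we let $E\cong\F_2^r$ be its $2$-torsion subgroup. We use additive notation when $E$ is viewed as a vector space.

\section{Irrational Components of \texorpdfstring{$\hom(\Gamma,G)$}{Hom(Gamma,G)}}\label{sec:rep}

\subsection{The Groups \texorpdfstring{$G_p$}{Gp}}

Let $\Sigma\subset\F_p^6$ be the zero set of
\[
q:=x_1x_2+x_3x_4+x_5x_6.
\]
Let $C$ and $R$ be the spaces of polynomial functions on $\F_p^6$ of degree at most $1$ and at most $2$, respectively.

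\begin{lem}\label{lem:quadric}
The elements of $R$ that vanish on $\Sigma$ are the multiples of $q$. No non-zero multiple of $q$ has the form $ac'-a'c$ with $a,a',c,c'\in C$.
\end{lem}

\begin{proof}
The set $\Sigma$ contains the coordinate plane $\langle e_i,e_j\rangle$ unless $\{i,j\}$ is $\{1,2\}$, $\{3,4\}$ or $\{5,6\}$. So an element of $R$ vanishing on $\Sigma$ is a combination of $x_1x_2$, $x_3x_4$ and $x_5x_6$. Evaluation at $(1,1,1,-1,0,0)$ and $(1,1,0,0,1,-1)$ shows that the three coefficients agree. For the second claim, the bilinear form $f(x+y)-f(x)-f(y)+f(0)$ has rank $6$ for $f=q$, and rank at most $4$ for $f=ac'-a'c$.
\end{proof}

In particular, $C$ embeds in $\F_p^\Sigma=\mu_p^\Sigma$. We define
\[
G_p:=\SL(p,\C)^\Sigma/C.
\]
Using only the constant functions in place of $C$ would give the groups of \cite{ACG} and \cite[Section 6]{FLS}.

For $k\geq1$, let $A_k$ be the system whose elements are the tuples $(a,c_1,\ldots,c_k)\in C^{k+1}$, with one pair of forms $(c_i(v),a(v))$ for each $v\in\Sigma$ and $1\leq i\leq k$.

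\begin{lem}\label{lem:Ak}
The variety $Y_{A_k}$ is obstructed.
\end{lem}

\begin{proof}
Choose a linear form $\varphi$ on $R$ with $\varphi(q)=1$, and put
\[
\omega\big((a,c_1,\ldots,c_k),(a',c_1',\ldots,c_k')\big):=\varphi(ac_1'-a'c_1).
\]
For an isotropic pair, $ac_1'-a'c_1$ vanishes on $\Sigma$, so it is zero by Lemma \ref{lem:quadric}. Thus $\omega$ vanishes on isotropic pairs. The bivector
\[
\sum_{i=1}^3(x_{2i-1},0,0,\ldots,0)\wedge(0,x_{2i},0,\ldots,0)
\]
is killed by $\Omega$, because $q$ vanishes on $\Sigma$, while $\omega$ takes the value $\varphi(q)=1$ on it. So $\omega\notin\Omega$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
Since $C$ contains the constants, the images of $(\sigma,\ldots,\sigma)$ and $(\tau,\ldots,\tau)$ generate a subgroup $(\Z/p)^2$ of $G_p$. Let $\rho$ map $\Gamma$ onto it. The group $\mathcal H_p$ is irreducible on $\C^p$, so $\mathfrak g^\rho=0$ and $(\rho,\{1\})$ is regular. By Proposition \ref{prop:component}, the orbit of $\rho$ is a smooth connected component.

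An element $(g_v)\in\SL(p,\C)^\Sigma$ fixes $\rho$ exactly when both $([g_v,\sigma])_v$ and $([g_v,\tau])_v$ lie in $C$. By Schur's lemma, an element of $\SL(p,\C)$ commuting with $\sigma$ and $\tau$ up to scalars belongs to $\mathcal H_p$. So the stabilizer is $P_{A_1}$, and the component is $\SL(p,\C)^\Sigma/P_{A_1}$. It is obstructed by Lemmas \ref{lem:models} and \ref{lem:Ak}. As translations act trivially on the cohomology of a connected group, it has the same rational mixed Hodge structure as $\SL(p,\C)^\Sigma$, which is of Hodge-Tate type.
\end{proof}

\subsection{Special Linear Groups}

\begin{proof}[Proof of Theorem \ref{thm:SL}]
Let $A\subset(\F_2^2)^5$ be the system of Example \ref{ex:five}. Since $r\geq6$, there is a linear map $\iota:(\F_2^2)^5\to E$ with kernel $A$. Let $\iota_j$ be its restriction to the $j$-th factor. Any four of the five pairs of forms span $A^*$, so each $\iota_j$ is injective. Any three of the pairs span a space of dimension at least $3$, so the images of the $\iota_j$ are distinct.

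The quaternion group $\mathcal H_2$ has class $2$ and $\Gamma$ is free nilpotent. We can therefore choose surjections $\rho_j:\Gamma\to\mathcal H_2$ such that
\begin{equation}\label{eq:twist}
h\rho_jh^{-1}=\iota_j(\bar h)\,\rho_j\qquad(h\in\mathcal H_2),
\end{equation}
where $\bar h$ is the image of $h$ in $\F_2^2$. The characters $\psi$ with $\rho_j\psi\cong\rho_j$ are the four constituents of $\mathrm{End}(\rho_j)$, that is, the elements of the image of $\iota_j$. These groups are distinct, so $\rho_i$ is not isomorphic to a twist of $\rho_j$ when $i\neq j$.

Let $\rho:=\rho_1\oplus\cdots\oplus\rho_5$, and let $S\subset\SL(10,\C)$ be the torus of block scalars $(t_1,\ldots,t_5)$ with $\prod t_j=1$. Then $X=\{\chi\in D^5:\prod\chi_j=1\}$. Every $\rho\chi$ is a sum of five non-isomorphic irreducible representations, so $(\rho,S)$ is regular. Let $\mathcal U$ be the resulting component.

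If $g\in\GL(10,\C)$ conjugates $\rho\chi$ to $\rho\chi'$, then $g$ is block diagonal. By \eqref{eq:twist} and Schur's lemma, its blocks $g_j$ lie in $\C^*\mathcal H_2$, and $\chi_j'=\iota_j(\bar g_j)\chi_j$. The condition $\prod\chi_j'=1$ then says that $g\in N_A$. Hence
\[
(\GL(10,\C)\times X)/N_A\longrightarrow\mathcal U
\]
is bijective, and so birational. The group $N_A$ acts on the torus $X$ by translations, so $X$ is an invariant open subset of a linear representation of $N_A$. By the no-name lemma, $\mathcal U$ is stably birational to $\GL(10,\C)/N_A$. Lemma \ref{lem:models} and Example \ref{ex:five} finish the proof.
\end{proof}

\section{Irrational Components of \texorpdfstring{$\hom(\Gamma,G)\quot G$}{Hom(Gamma,G)//G}}\label{sec:char}

The two components of Section \ref{sec:rep} map to a point and to a torus in $\M_\Gamma G$, so their irrationality is lost in the quotient. To retain it, we need a finite group that acts on $X$ by more than translations.

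\subsection{Torsion in the Abelianization}

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Choose $\theta:\Gamma\to\Z/p$ and $\gamma_0\in\ker(\Gamma\to\Lambda)$ with $\theta(\gamma_0)=1$. Let $T_0\subset\SL(p,\C)$ be the diagonal torus, let $T=T_0^\Sigma/C$, and let $x\in T$ be the image of $(\sigma,\ldots,\sigma)$. It has order $p$. Put $\rho(\gamma):=x^{\theta(\gamma)}$.

For every $\chi\in X=T^r$ we have $\rho\chi(\gamma_0)=x$. Since $\sigma$ has distinct eigenvalues, $(\rho,T)$ is regular. An element conjugating $\rho\chi$ to $\rho\chi'$ must centralize $x$, and the centralizer of $x$ is generated by $T$ and the elements $(\tau^{a(v)})_v$ with $a\in C$. By Proposition \ref{prop:component}, $\M_\Gamma G_p$ has the connected component
\[
\mathcal C\cong T^r/C=(T_0^\Sigma)^r/A_r.
\]
Here $(a,c_1,\ldots,c_r)$ acts on the copy of $T_0$ indexed by $(v,i)$ by shifting the coordinates $a(v)$ times and multiplying by $\zeta^{c_i(v)}$.

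The birational map
\[
\PP^{p-1}\dashrightarrow T_0,\qquad(u_0:\cdots:u_{p-1})\mapsto(u_1/u_0,\ u_2/u_1,\ \ldots,\ u_0/u_{p-1})
\]
turns $\tau$ into the shift and $\sigma$ into multiplication by $\zeta$. Hence $\mathcal C$ is birational to $Y_{A_r}$, which is obstructed by Lemma \ref{lem:Ak}. It is of Hodge-Tate type by \eqref{eq:mu}. By Lemma \ref{lem:finite}, its dimension $r\dim T$ is the dimension of $\M_\Gamma G_p$. The last assertion now follows from Lemma \ref{lem:class}.
\end{proof}

\subsection{Free Nilpotent Groups}

Let $\Gamma$ be free nilpotent of rank $r\geq3$ and class at least $4$. Then $\Gamma_{Ab}=\Lambda$, and $D$ is the group of all characters of $\Gamma$. In place of torsion in $\Gamma_{Ab}$ we use an orthogonal representation none of whose twists is symplectic.

Let $Q\subset\mathrm O(4,\C)$ be the group of signed permutation matrices whose underlying permutation preserves the partition $\{\{1,2\},\{3,4\}\}$. This is the iterated wreath product of three groups of order $2$. It has class $4$, and its Frattini quotient is $\F_2^3$. Let $\varepsilon:Q\to\{\pm1\}$ record whether the two blocks are exchanged. The characters $\varepsilon$ and $\det$ are non-trivial and distinct. The matrix $g_0:=\mathrm{diag}(1,1,-1,-1)$ satisfies
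\begin{equation}\label{eq:g0}
g_0hg_0^{-1}=\varepsilon(h)h\qquad(h\in Q).
\end{equation}

\begin{lem}\label{lem:Q}
The $Q$-module $\C^4$ is irreducible. The one-dimensional constituents of $\C^4\otimes\C^4$ are $1$ and $\varepsilon$. Each occurs once, inside the symmetric square.
\end{lem}

\begin{proof}
The diagonal subgroup $\{\pm1\}^4$ acts on $\C^4$ with four distinct weights, which $Q$ permutes transitively. This gives irreducibility. For $i\neq j$, the weight of $e_i\otimes e_j$ is not $Q$-invariant. So every $Q$-stable line lies in the span of the $e_i\otimes e_i$. This span is the permutation representation of the dihedral group of order $8$ on the vertices of a square. It is the sum of $1$, $\varepsilon$ and an irreducible plane.
\end{proof}

Fix a $3$-dimensional subspace $E_0\subset E$, and put $I:=E_0\setminus\{0\}$. Choose a linear automorphism $L$ of $E_0$ with no fixed point in $I$; for example, identify $E_0$ with $\F_8$ and multiply by a generator of $\F_8^*$. For each $\eta\in I$, choose a surjection $\rho_\eta:\Gamma\to Q$ with
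\[
\varepsilon\circ\rho_\eta=\eta,\qquad\det\circ\rho_\eta=L\eta.
\]
This is possible: as $\eta$ and $L\eta$ are independent, there is a surjection onto the Frattini quotient of $Q$ with these properties, and it lifts to $Q$ by freeness.

Let $U_\eta$ be the orthogonal $\Gamma$-module defined by $\rho_\eta$. Lemma \ref{lem:Q} gives, for all $\psi\in D$:
\begin{enumerate}
\item[(a)] $U_\eta\otimes\psi\cong U_\eta$ if and only if $\psi\in\langle\eta\rangle$;
\item[(b)] $U_\eta\otimes\psi\not\cong U_{\eta'}$ for $\eta\neq\eta'$, because the groups in (a) differ;
\item[(c)] $\wedge^2U_\eta\otimes\psi$ has no non-zero invariants.
\end{enumerate}

Put $U:=\bigoplus_{\eta\in I}U_\eta$, of dimension $28$. Its determinant is trivial, since the elements of $I$ add up to zero. Put $V:=U\otimes\C^2$, where $\C^2$ has an orthonormal basis $f_1,f_2$. The two isotropic lines of $\C^2$ give a decomposition $V=U\oplus U^*$ and an embedding $\GL(U)\subset\SO(V)$, under which $g\in\mathrm O(U)$ becomes $g\otimes1$. The preimage of $\GL(U)$ in $\Spin(V)$ is the group
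\[
\{(g,d)\in\GL(U)\times\C^*:\ d^2=\det g\}.
\]
Inside it we define
\[
\tilde\rho:=\Big(\bigoplus_\eta\rho_\eta,\,1\Big),\qquad
\tilde S:=\Big\{\Big(\bigoplus_\eta t_\eta\,\mathrm{id}_{U_\eta},\ \prod_\eta t_\eta^2\Big)\Big\}\cong(\C^*)^I,\qquad z:=(-\mathrm{id}_U,1).
\]
The element $z$ lies in $\tilde S$, has order $2$, and maps to $-\mathrm{id}_V$. So
\[
G:=\Spin(V)/\langle z\rangle
\]
is the half-spin group of type $D_{28}$. Let $\rho$ and $S$ be the images of $\tilde\rho$ and $\tilde S$ in $G$. Then $X=\hom(\Lambda,S)$ is the quotient of $D^I$ by the diagonal copy of $E$.

Consider the Hamming code
\[
H:=\Big\{a\in\F_2^I:\ \sum_\eta a_\eta\,\eta=0\Big\}.
\]
It has dimension $4$, and consists of the restrictions to $I$ of the affine functions $E_0\to\F_2$. The group $A:=H\times E$ acts on the torus $\prod_{\eta}D/\langle\eta\rangle$ by
\begin{equation}\label{eq:action}
(a,\xi)\cdot(\chi_\eta)_\eta=\big(\xi\,\chi_\eta^{(-1)^{a_\eta}}\big)_\eta.
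\end{equation}

\begin{prop}\label{prop:spin}
The pair $(\rho,S)$ is regular, and the corresponding component of $\M_\Gamma G$ is
\[
\mathcal C\cong\Big(\prod_{\eta\in I}D/\langle\eta\rangle\Big)\Big/A.
\]
\end{prop}

\begin{proof}
For $\chi\in D^I$, the representation $\tilde\rho\chi$ acts on $V$ as
\begin{equation}\label{eq:V}
\bigoplus_{\eta\in I}\big(U_\eta\otimes\chi_\eta\ \oplus\ U_\eta\otimes\chi_\eta^{-1}\big).
\end{equation}
By (b) and (c), the only invariants in $\mathfrak g=\wedge^2V$ are the seven lines in the summands $U_\eta\otimes U_\eta$. They span $\mathfrak s$, which proves regularity.

We now determine when $\tilde\rho\chi$ and $\tilde\rho\chi'$ are conjugate in $\Spin(V)$. There are two basic conjugations for each $\eta$.

First, let $g_\eta\in\SL(U)$ act by $g_0$ on $U_\eta$ and trivially on the other summands. By \eqref{eq:g0}, conjugation by $(g_\eta,1)$ replaces $\chi_\eta$ by $\eta\chi_\eta$. The second coordinate $\prod\chi_\eta^2$ is unchanged, as it should be, since $\eta^2=1$.

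Second, let $n_\eta\in\Spin(V)$ be the Clifford product of an orthonormal basis of $U_\eta\otimes f_2$. It acts by $-1$ on this subspace and trivially on its orthogonal complement. So it normalizes $\tilde S$, inverting $t_\eta$ and fixing the other coordinates. The element $\tilde\rho(\gamma)$ preserves $U_\eta\otimes f_2$, and hence conjugates $n_\eta$ to $\det\rho_\eta(\gamma)\,n_\eta$. Therefore conjugation by $n_\eta$ replaces $\chi_\eta$ by $\chi_\eta^{-1}$, and also multiplies the representation by the character $L\eta$, with values in the kernel $\{\pm1\}$ of $\Spin(V)\to\SO(V)$.

Let $\chi$ be general, and suppose that $g\in\Spin(V)$ conjugates $\tilde\rho\chi$ to $\tilde\rho\chi'$. By \eqref{eq:V}, (a) and (b), there are $a,b\in\F_2^I$ with $\chi_\eta'=\eta^{b_\eta}\chi_\eta^{(-1)^{a_\eta}}$. The corresponding product $n$ of basic elements conjugates $\tilde\rho\chi$ to $\tilde\rho\chi'$ multiplied by the sign character $\sum a_\eta L\eta$. The fourteen summands in \eqref{eq:V} are pairwise non-isomorphic, so the centralizer of that representation in $\SO(V)$ is the image of $\tilde S$. Thus $n^{-1}g\in\pm\tilde S$, and $n^{-1}g$ centralizes $\tilde\rho\chi$. It follows that $\sum a_\eta L\eta=0$, that is, $a\in H$. Conversely, if $a\in H$, then $n$ conjugates $\tilde\rho\chi$ to $\tilde\rho\chi'$.

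Finally, two representations in $\Spin(V)$ become conjugate in $G$ exactly when they are conjugate up to an element of $\hom(\Gamma,\langle z\rangle)=E$. This group acts on $D^I$ by diagonal translations. Proposition \ref{prop:component} now gives the description of $\mathcal C$.
\end{proof}

\begin{prop}\label{prop:hamming}
The component $\mathcal C$ is obstructed.
\end{prop}

\begin{proof}
Choose a basis of the character group of each $D/\langle\eta\rangle$. This embeds the product of these tori in $(\PP^1)^{7r}$. By \eqref{eq:action}, the element $(a,\xi)$ acts on a coordinate $u$ of the factor $\eta$ by
\[
u\mapsto(-1)^{\lambda(\xi)}u^{(-1)^{a_\eta}},
\]
for some $\lambda\in E^*$. As $u$ runs through the basis, the forms $\lambda$ span the annihilator of $\eta$. These transformations of $\PP^1$ are the ones given by $\sigma$ and $\tau$ for $p=2$. So $\mathcal C$ is birational to $Y_A$, for a system with
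\[
\Omega=\mathrm{span}\{a_\eta\wedge\lambda:\ \eta\in I,\ \lambda\in E^*,\ \lambda(\eta)=0\}.
\]

Let $\ell_a\in E_0^*$ be the linear part of the affine function $a\in H$. Fix a linear projection $\xi\mapsto\bar\xi$ of $E$ onto $E_0$, and define
\[
\omega\big((a,\xi),(a',\xi')\big):=\ell_a(\bar\xi')+\ell_{a'}(\bar\xi).
\]
Let $e_1,e_2,e_3$ be a basis of $E_0$, with dual basis $e_i^*\in E_0^*\subset H$. On the bivector $\sum_i(e_i^*,0)\wedge(0,e_i)$, the form $a_\eta\wedge\lambda$ takes the value $\sum_ie_i^*(\eta)\lambda(e_i)=\lambda(\eta)=0$. The form $\omega$ takes the value $3=1$. Hence $\omega\notin\Omega$.

Now let $(a,\xi),(a',\xi')$ be an isotropic pair. This means that $a_\eta\xi'+a'_\eta\xi\in\langle\eta\rangle$ for all $\eta\in I$. Consequently, the affine map
\[
\phi:E_0\to E_0,\qquad\phi(\eta):=a_\eta\bar\xi'+a'_\eta\bar\xi,
\]
satisfies $\phi(\eta)\in\langle\eta\rangle$ for $\eta\in I$. Its image lies in a plane $\Pi\subset E_0$ containing $\bar\xi$ and $\bar\xi'$. So $\phi$ vanishes on the coset $E_0\setminus\Pi$. Its linear part $M$ therefore kills $\Pi$ and has image in $\Pi$. Thus $M^2=0$, and
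\[
\ell_a(\bar\xi')+\ell_{a'}(\bar\xi)=\mathrm{tr}\,M=0.
\]
Hence $\omega$ vanishes on isotropic pairs, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{Mixed Hodge Polynomial and Point Count}

Together with Propositions \ref{prop:spin} and \ref{prop:hamming}, the following corollary proves Theorem \ref{thm:free}. Put
\[
w(x,y):=\tfrac1{16}\big(x^{7r}+7x^{4r}y^{3r}+7x^{3r}y^{4r}+y^{7r}\big).
\]

\begin{cor}
The component $\mathcal C$ is of Hodge-Tate type, with
\[
\mu_{\mathcal C}(t,u,v)=w(1+tuv,\,1-tuv).
\]
It has a model over $\Z[1/2]$ with $w(q-1,q+1)$ points over $\F_q$, for every odd prime power $q$.
\end{cor}

\begin{proof}
The code $H$ has one word of weight $0$, seven of weight $3$, seven of weight $4$ and one of weight $7$. If $a$ has weight $k$, then $(a,\xi)$ inverts $kr$ of the $7r$ coordinates. The first formula follows from \eqref{eq:mu}.

The quotient in Proposition \ref{prop:spin} is defined over $\Z[1/2]$. Its number of $\F_q$-points is the average, over $g\in A$, of the number of points of the torus on which Frobenius agrees with $g$. For either fixed sign, the equation $u^q=\pm u$ has $q-1$ non-zero solutions, and $u^q=\pm u^{-1}$ has $q+1$. This gives the count.
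\end{proof}

\section{The Identity Component}\label{sec:identity}

By \cite[Corollary 5.1]{FLS}, $\M^0_{\Z^r}G$ is irreducible and birational to $T^r/W$. We deduce Theorem \ref{thm:identity} from an equivariant statement for simply connected groups. The comparison of a universal centralizer with a Coxeter double Bruhat cell, used in its proof, is familiar from the relativistic Toda system; see \cite{FT}.

\begin{prop}\label{prop:toda}
Let $G$ be semisimple and simply connected, with center $Z$, and let $r\in\{1,2\}$. Then $T^r/W$ is equivariantly birational to a torus on which $Z^r$ acts by translations.
\end{prop}

\begin{proof}
For $r=1$, use the fundamental characters as coordinates \cite{St}.

Let $r=2$ and $n=\dim T$. Fix opposite Borel subgroups $B_\pm\supset T$ with unipotent radicals $N_\pm$, simple root subgroups $x_i(\cdot)\subset N_+$ and $y_i(\cdot)\subset N_-$, and the standard lifts $\dot s_i$ of the simple reflections. Put $\dot c=\dot s_1\cdots\dot s_n$ and $\dot c'=\dot w_0^{-1}\dot c\dot w_0$, where $\dot w_0$ lifts the longest element of $W$. They lift Coxeter elements $c$ and $c'=s_{j_1}\cdots s_{j_n}$.

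Steinberg's section $\mathcal S=(N_+\cap\dot cN_-\dot c^{-1})\dot c$ consists of regular elements and maps isomorphically to $T/W$ \cite{St}. Moreover, conjugation gives an isomorphism $N_+\times\mathcal S\to N_+\dot cN_+$ \cite{St,HL}. Let
\[
J:=\{(x,y)\in\mathcal S\times G:\ xy=yx\}.
\]
The open part of $J$ where $x$ is semisimple is irreducible and birational to $T^2/W$. Its complement has dimension less than $2n$.

Consider the open subset of $J$ where $y=u_1\dot w_0tu_2$, with $u_1,u_2\in N_+$ and $t\in T$. The map $(x,y)\mapsto(u_2xu_2^{-1},t)$ identifies it with
\[
J':=\{(g,t)\in G\times T:\ g\in N_+\dot cN_+,\ tgt^{-1}\in N_-\dot c'N_-\}.
\]
Indeed, given $(g,t)\in J'$, we can write uniquely $g=u_2xu_2^{-1}$ and $\dot w_0tgt^{-1}\dot w_0^{-1}=u_1^{-1}x'u_1$ with $x,x'\in\mathcal S$. These two elements of $\mathcal S$ are conjugate, hence equal.

By \cite[Theorem 1.2]{FZ}, the formula
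\[
g=h\,y_1(a_1)\cdots y_n(a_n)\,x_{j_1}(b_1)\cdots x_{j_n}(b_n)
\]
is an open embedding of $T\times(\C^*)^{2n}$ in $B_+cB_+\cap B_-c'B_-$. We have $y_i(a)\in N_+\dot s_i\alpha_i^\vee(a)N_+$, and similarly for $x_i(b)$ and $N_-$. As the words are reduced,
\[
g\in N_+\,h\,m(a)\,\dot c\,N_+\qquad\text{and}\qquad g\in N_-\,h\,m'(b)\,\dot c'\,N_-,
\]
where $m,m':(\C^*)^n\to T$ are translates of homomorphisms. So $J'$ has an open subset $J''$ defined, in the torus with coordinates $(h,a,b,t)$, by
\[
h\,m(a)=1,\qquad t\,c'(t)^{-1}\,h\,m'(b)=1.
\]
A Coxeter element has no eigenvalue $1$, so $t\mapsto t\,c'(t)^{-1}$ is surjective. Hence $J''$ is a coset of a closed subgroup of dimension $2n$. Being open in $J$ and of pure dimension $2n$, it is irreducible and birational to $T^2/W$. Thus $J''$ is a translate of a subtorus.

Given $(z_1,z_2)\in Z^2$, choose $k\in T$ with $k\dot ck^{-1}=z_1^{-1}\dot c$. The action of $(z_1,z_2)$ on $T^2/W$ corresponds to the automorphism $(x,y)\mapsto(z_1kxk^{-1},z_2kyk^{-1})$ of $J$. On $J'$ it becomes
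\[
(g,t)\mapsto\big(z_1kgk^{-1},\ z_2\,w_0(k)\,t\,k^{-1}\big),
\]
which is a translation in the coordinates $(h,a,b,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Write $G=(\tilde G\times T')/F$, where $\tilde G$ is semisimple and simply connected with maximal torus $\tilde T$, the group $T'$ is a torus, and $F$ is finite and central. Then
\[
T^r/W=\big(\tilde T^r/W\times T'^r\big)/F^r.
\]
For $r\leq2$, Proposition \ref{prop:toda} shows that this is birational to the quotient of a torus by a finite group of translations. So it is rational.

For a faithful $W$-lattice $M$, Saltman's formula \cite{Sa2} identifies the unramified Brauer group of $\C(M)^W$ with
\[
\ker\Big(H^2(W,\C^*\oplus M)\to\prod_{B}H^2(B,\C^*\oplus M)\Big),
\]
where $B$ runs over the abelian subgroups of $W$ generated by at most two elements. This kernel is the direct sum of a term for $\C^*$ and a term that is additive in $M$. If $M$ is the character lattice of $T$, both terms vanish, because $T/W$ is rational. Hence the kernel also vanishes for $M^{\oplus r}$, and $\Br(T^r/W)=0$.
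\end{proof}

\end{document}
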